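\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Comp}{\mathbb K}
\newcommand{\K}{\mathrm K}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Roe}{\mathrm C^*_{\mathrm{Roe}}}
\newcommand{\Cont}{\mathrm C}
\newcommand{\diff}{\mathrm d}
\DeclareMathOperator{\ch}{ch}
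\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}
\title{Band growth and weak topological phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the real and complex K-theory of the Roe $\Cst$-algebra of $\Z^d$ under arbitrary restrictions on the number of bands per site, for deterministic and for stationary random disorder. We determine which periodic phases survive. Linear growth of the number of bands destroys all weak phases, while slower growth destroys only torsion. Under stationary disorder, an integer phase stacked in $k$ directions can be destroyed with a number of bands in $L^p$ if and only if $p<1-1/k$.
\end{abstract}
\maketitle

\section{Introduction}

A periodic insulator in dimension $d$ has a class in the K-theory of the group $\Cst$-algebra of $\Z^d$. Its symmetry type fixes the field $\F\in\{\R,\C\}$ and the degree $n$. The relevant group decomposes as
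\begin{equation}\label{eq:periodic}
\K_n(\Cst(\Z^d)_\F)\cong\bigoplus_{k=0}^d H^k\bigl(\Z^d;\K_{n-d+k}(\F)\bigr).
\end{equation}
The $k$th summand is generated by phases that arise by stacking a $(d-k)$-dimensional insulator in $k$ directions. Those with $k\ge1$ are called weak, following Fu, Kane and Mele~\cite{FKM}. Ewert and Meyer~\cite{EM} model disorder by the Roe $\Cst$-algebra. Their main theorem says that the comparison map
\begin{equation}\label{eq:EM}
\K_n(\Cst(\Z^d)_\F)\to\K_n(\Roe(\Z^d)_\F)\cong\K_{n-d}(\F)
\end{equation}
is split surjective and that its kernel consists of the weak phases.

The weak phases are removed there by an Eilenberg swindle. This uses unboundedly many bands per site and singles out a hyperplane in the material. So two questions remain. How many bands are needed? And can a weak phase be destroyed by disorder that is statistically homogeneous? Physical arguments suggest that some weak phases resist such disorder~\cite{RKS,FHEA}.

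Earlier work treats either a bounded or an unrestricted number of bands. Kubota~\cite{Kubota} uses the uniform Roe algebra, where this number is bounded. Its complex K-theory was computed for $d\le2$ by Kato, Kishimoto and Tsutaya~\cite{KKT}, and for all $d$, up to a non-canonical isomorphism, by Fanning and Aktas~\cite{FA}. Li~\cite{Li} extends the vanishing of stacked phases in the Roe algebra to Delone sets. Li and Thiang~\cite{LT} pass to finite-index subgroups and characterise weak classes by divisibility. For covariant random models with finitely many bands, integer weak invariants are detected by tracial index pairings~\cite{PSB}.

We answer both questions. A restriction on the number of bands is encoded by a group $M$ of integer-valued functions on a space $\Omega$. Here $\Omega$ is either $\Z^d$ or a probability space with a free ergodic $\Z^d$-action. These data define a $\Cst$-algebra $A_M$ that contains $\Cst(\Z^d)$. Our main result, Theorem~\ref{the:main}, is a natural isomorphism
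\begin{equation}\label{eq:main}
\K_n(A_M)\cong\bigoplus_{k=0}^d H^k\bigl(\Z^d;M\otimes\K_{n-d+k}(\F)\bigr),
\end{equation}
under which the comparison map is induced by the inclusion $\Z\subseteq M$. It holds integrally, for every $M$, in all dimensions and all symmetry types. The theorem of Ewert and Meyer is the case where $M$ consists of all functions $\Z^d\to\Z$.

For deterministic disorder, we find the kernel of the comparison map for every $M$ (Theorem~\ref{the:deterministic}). Suppose, for instance, that the number of bands at distance $r$ from the origin is of order $g(r)$. If $\liminf g(r)/r>0$, then all weak phases die. More strongly, so does every class of the uniform Roe algebra with trivial strong invariant. If $\liminf g(r)/r=0$, then exactly the weak phases of finite order die (Theorem~\ref{the:growth}). Thus the description of the kernel of~\eqref{eq:EM} already holds with linearly many bands, and this rate is optimal.

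For stationary disorder, the answer depends on the number $k$ of stacking directions (Theorem~\ref{the:stationary}). Integer phases with $k=1$ always survive. So do $\Z/2$-phases with $k=1$, unless the disorder has a matching period doubling. All $\Z/2$-phases with $k\ge2$ die with boundedly many bands. An integer phase with $k\ge2$ can be destroyed with a random number $N$ of bands per site that satisfies
\[
\Prob(N>t)=O\bigl(t^{-(1-1/k)}\bigr),
\]
and $O$ cannot be replaced by $o$. We also find the exact threshold for every concave moment condition (Corollary~\ref{cor:moments}).

Section~\ref{sec:algebras} defines the algebras $A_M$. For $\Omega=\Z^d$, the groups $M$ are a version of the rank distributions of Chen and Wang~\cite{CW,WFZ}. Section~\ref{sec:primitives} constructs small primitives of cocycles. For deterministic disorder and $k=d$, linearly growing primitives and their relation to isoperimetric inequalities are due to Nowak and \v{S}pakula~\cite{NS}. The vanishing of measurable cohomology in degrees at least $2$ is classical for hyperfinite actions~\cite{FM}; we need a version with an optimal tail estimate. Our construction combines the deformation of chains onto coarser skeleta~\cite{FF} with the random shifts of~\cite{MPX}. Related multiscale constructions and integrability thresholds occur for stationary spanning trees~\cite{BZZ} and in quantitative orbit equivalence~\cite{DKLT,Correia}. Section~\ref{sec:K} proves~\eqref{eq:main} with a Chern character that takes values in functions on $\Omega$. Section~\ref{sec:comparison} derives the thresholds.

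\section{Roe $\Cst$-algebras with restricted bands}\label{sec:algebras}

This section introduces the observable algebras and computes the K-theory of their coefficient algebras. Throughout, $G=\Z^d$ with $d\ge1$, and $\abs{x}$ is the maximum norm. All $\Cst$-algebras are over $\F\in\{\R,\C\}$. Each group $\K_n(\F)$ is $0$, $\Z$ or $\Z/2$, and we fix generators. Recall that
\begin{equation}\label{eq:gap}
\K_n(\F)\cong\Z\quad\Longrightarrow\quad\K_{n-1}(\F)=0.
\end{equation}

\begin{definition}
A \emph{disorder space} $\Omega$ is either $G$ with the translation action and the counting measure (the \emph{deterministic case}), or a standard probability space with an essentially free, ergodic, measure-preserving $G$-action (the \emph{stationary case}).
\end{definition}

We write the action as $\omega+x$ and let $G$ act on functions by $(x\cdot f)(\omega)=f(\omega+x)$. Let $L^0(\Omega,\Lambda)$ be the group of measurable functions $\Omega\to\Lambda$ modulo null functions.

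\begin{definition}
A \emph{band module} is a $G$-invariant subgroup $M\subseteq L^0(\Omega,\Z)$ such that $1\in M$ and such that $\abs{f'}\le\abs{f}$ and $f\in M$ imply $f'\in M$, for $f'\in L^0(\Omega,\Z)$.
\end{definition}

Let $M_+$ be the set of non-negative elements of $M$. Let $V$ be the real vector space of all $f\in L^0(\Omega,\R)$ with $\abs f\le h$ for some $h\in M_+$. Since $M$ contains all bounded integer-valued functions, the definition implies
\begin{equation}\label{eq:quotients}
M\otimes\Z/2=L^0(\Omega,\Z/2),\qquad V/M=L^0(\Omega,\R/\Z).
\end{equation}

Let $\Comp$ denote the compact operators on $\ell^2(\N)$, and let $B=L^\infty(\Omega,\Comp)$ be the $\Cst$-algebra of essentially bounded measurable functions $\Omega\to\Comp$. For $h\in M_+$, let $q_h(\omega)$ be the projection onto the first $h(\omega)$ basis vectors. Define
\[
B_M=\overline{\bigcup_{h\in M_+}q_hBq_h},\qquad A_M=B_M\rtimes G.
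\]
The union is directed and $G$-invariant. An element of $A_M$ describes a covariant family of operators on $\ell^2(G,\ell^2\N)$, where $f\in B_M$ acts at the site $x$ by $f(\omega+x)$. In the corner $q_hA_Mq_h$, this site has $h(\omega+x)$ orbitals. We call $h$ the \emph{number of bands}.

The projection $q_1$ is $G$-invariant. So it gives an equivariant embedding $\F\to B_M$ and a \emph{comparison map}
\[
j_M\colon\K_*(\Cst(G))\to\K_*(A_M).
\]
A class in its kernel is said to \emph{die} in $A_M$. By continuity of K-theory, this happens if and only if it vanishes in $\K_*(q_hA_Mq_h)$ for some $h\in M$ with $h\ge1$.

\begin{example}
Let $\Omega=G$. If $M$ consists of all functions, then $B_M=\ell^\infty(G,\Comp)$ and $A_M=\Roe(\Z^d)$, see~\cite{EM}. If $M=\ell^\infty(G,\Z)$, then $A_M$ is the stabilised uniform Roe algebra $\Cst_u(\Z^d)\otimes\Comp$. This also contains the finite-range tight-binding models on a Delone set: move each atom to a corner of its unit cube. For $\F=\C$, the classification of ideals in~\cite{CW,WFZ} shows that every closed ideal of $\Roe(\Z^d)$ containing $\Cst(G)$ has some $A_M$ as a full hereditary subalgebra. We shall not use this.
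\end{example}

\begin{example}
In the stationary case, $L^p(\Omega,\Z)$ is a band module for $0<p\le\infty$. The largest band module $L^0(\Omega,\Z)$ gives $L^\infty(\Omega,\Comp)\rtimes G$, a stationary version of the Roe algebra.
\end{example}

\begin{lemma}\label{lem:coefficients}
There are $G$-equivariant isomorphisms $M\otimes\K_n(\F)\cong\K_n(B_M)$, natural in $M$ and compatible with complexification.
\end{lemma}

\begin{proof}
The corner $q_hBq_h$ is the product over $r\in\N$ of the algebras of bounded measurable $r\times r$-matrices on $\{h=r\}$. A measurable Gram--Schmidt process shows that projections over it are classified by their rank functions. Taking the limit over $h$ gives $\K_0(B_M)=M$. Hence there are product maps $\mu_n\colon M\otimes\K_n(\F)\to\K_n(B_M)$, and $\mu_0$ is invertible. For $\F=\C$, the corners are von Neumann algebras and have trivial $\K_1$. This settles the complex case.

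For a real $\Cst$-algebra $D$, there is a natural exact sequence~\cite{Boersema,Schroeder}
\[
\K_{n+1}(D\otimes\C)\to\K_{n-1}(D)\to\K_n(D)\to\K_n(D\otimes\C)\to\K_{n-2}(D).
\]
The sequence for $\R$ stays exact after tensoring with the torsion-free group $M$. The product maps send it to the sequence for $B_M$, and they are invertible on the complex terms. By the Five Lemma, $\mu_n$ is invertible if $\mu_{n-1}$ is invertible and $\mu_{n-2}$ is injective. Now $\mu_{-1}$ is injective because $\K_{-1}(\R)=0$. Induction and periodicity finish the proof.
\end{proof}

\section{Primitives of cocycles}\label{sec:primitives}

We now find primitives of cocycles and estimate their size. No operator algebras occur in this section.

Let $C_*$ be the cellular chain complex of the tiling of $\R^d$ by unit cubes. The group $C_k$ is a free $\Z[G]$-module on the cells $\sigma_I=[0,1]^I$, where $I\subseteq\{1,\dots,d\}$ and $\abs I=k$. We compute $H^*(G;-)$ with the complex $\Hom_G(C_*,-)$ and write $\delta c=c\circ\partial$.

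Let $\Lambda$ be $\Z$, $\Z/2$ or $\R/\Z$. A cochain with values in $L^0(\Omega,\Lambda)$ is a measurable family of $\Lambda$-valued cochains $c_\omega$ on $\R^d$ with
\[
c_\omega(\sigma+x)=c_{\omega+x}(\sigma).
\]
It is determined by the functions $c_I(\omega)=c_\omega(\sigma_I)$. For $\Omega=G$, it amounts to one arbitrary cochain on $\R^d$, with value $c_I(x)$ on $\sigma_I+x$. The \emph{constant} cochains, for which all $c_I$ are constant, are cocycles and form $H^*(G;\Lambda)$.

\subsection{The deterministic case}

A \emph{box} is a product of intervals with integer end points, possibly of length zero. We write $\norm{\cdot}_1$ for the $\ell^1$-norm of a chain.

\begin{lemma}\label{lem:contraction}
There are maps $\kappa_z\colon C_k\to C_{k+1}$ for $z\in G$ with the following properties.
\begin{enumerate}
\item $\kappa_{z+x}(\sigma+x)=\kappa_z(\sigma)+x$.
\item $\partial\kappa_z+\kappa_z\partial$ is the identity in positive degrees and on $0$-chains with coefficient sum zero.
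\item If a box with sides at most $R$ contains $z$ and a cell $\sigma$, then it contains the support of $\kappa_z\sigma$, and $\norm{\kappa_z\sigma}_1\le dR$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d=1$, let $\kappa_z$ send a vertex $x$ to the path from $z$ to $x$, and let $\varepsilon_z$ send it to the vertex $z$. Let both maps kill edges. Then $\partial\kappa_z+\kappa_z\partial=1-\varepsilon_z$. In general, put
\[
\kappa_z=\sum_{i=1}^d\varepsilon_{z_1}\otimes\dots\otimes\varepsilon_{z_{i-1}}\otimes\kappa_{z_i}\otimes1\otimes\dots\otimes1.
\]
Then $\partial\kappa_z+\kappa_z\partial=1-\varepsilon_{z_1}\otimes\dots\otimes\varepsilon_{z_d}$. In (3), each summand sends $\sigma$ to a signed sum of at most $R$ cells in the box.
\end{proof}

\begin{proposition}\label{pro:linear}
Let $\Omega=G$ and $k\ge1$. Every $k$-cocycle $c$ with values in $L^0(\Omega,\Lambda)$ is a coboundary $\delta b$. For $\Lambda=\Z$, we may arrange that
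\[
\abs{b_J(x)}\le d\,(\abs x+1)\max\bigl\{\abs{c_I(y)}:\abs I=k,\ \abs y\le\abs x+1\bigr\}.
\]
\end{proposition}

\begin{proof}
Take $b=c\circ\kappa_0$ and use Lemma~\ref{lem:contraction}.
\end{proof}

\subsection{The stationary case}

The contraction $\kappa_0$ has a centre, so it is not stationary. We replace it by a sequence of stationary maps that collapse larger and larger regions. The estimate~\eqref{eq:nu} below expresses that $j+1$ of these regions meet along a set of codimension $j$.

\begin{lemma}\label{lem:collapse}
Let $\Omega$ be stationary. There are maps $\pi_{s,\omega}\colon G\to G$ for $s\ge0$, measurable in $\omega$, with $\pi_{0,\omega}=\mathrm{id}$ and
\[
\pi_{s,\omega+x}(y)=\pi_{s,\omega}(y+x)-x,\qquad\abs{\pi_{s,\omega}(y)-y}\le2^{s+1},
\]
such that the following holds. Let $\nu_s(\omega)+1$ be the number of values of $\pi_{s,\omega}$ on $\{0,1\}^d$. There is a constant $C$, depending only on $d$, with
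\begin{equation}\label{eq:nu}
\Prob(\nu_s+\nu_{s+1}\ge j)\le C\,2^{-sj}\qquad\text{for all }s,j\ge0.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the action is free. We use that a Borel graph with all degrees less than an integer $D$ has a Borel maximal independent set and a proper Borel colouring with $D$ colours~\cite[Section~4]{KST}.

Fix $s\ge1$ and let $L=2^s$. Join $\omega$ to $\omega+x$ for $0<\abs x\le L$, and let $Y\subseteq\Omega$ be a Borel maximal independent set. Call $z\in G$ a \emph{marker} for $\omega$ if $\omega+z\in Y$. Distinct markers are more than $L$ apart, and every site is within distance $L$ of a marker. A ball of radius $4L$ contains at most $D=8^d$ markers. So there is a Borel map $\chi\colon Y\to\{1,\dots,D\}$ that gives distinct colours to distinct markers at distance at most $4L$.

Let $r\in\{0,\dots,L-1\}^D$. Define the \emph{score} of a marker $z$ at a site $y$ as
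\[
\abs{y-z}+r_{\chi(\omega+z)}.
\]
Let $\pi_{s,\omega}(y)$ be the marker of least score at $y$, with ties broken by the lexicographic order. This order is translation-invariant, so $\pi_s$ is covariant. Some marker has score at most $2L-1$. Thus $\abs{\pi_{s,\omega}(y)-y}\le2L-1$.

Fix $\omega$ and choose $r$ uniformly at random. The values of $\pi_{s,\omega}$ on $\{0,1\}^d$ are markers in the ball of radius $2L$ about $0$. There are at most $D$ markers in this ball, and they have distinct colours. If two of them occur as values, then their scores at $0$ differ by at most $2$. This is because moving from $0$ to a point of $\{0,1\}^d$ changes each score by at most $1$. Consider $j+1$ given markers in the ball and condition on the weight of the first. The other weights are independent, and each has at most $5$ admissible values. So all these markers occur with probability at most $(5/L)^j$. Hence $\nu_s(\omega)\ge j$ has probability at most $2^D(5/L)^j$. Put $w_s=2^{s\nu_s}$. Since $\nu_s<2^d$, the average of $w_s(\omega)$ over $r$ is at most
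\[
C_1=2^D\sum_{j=0}^{2^d-1}5^j.
\]

Now we fix $r$ by induction on $s$, starting from $w_0=1$. Suppose that $\E w_{s-1}\le2C_1$. The average over $r$ of
\[
\E\Bigl[\Bigl(1+\frac{w_{s-1}}{2C_1}\Bigr)w_s\Bigr]
\]
is at most $2C_1$. Choose $r$ for which this expectation is at most $2C_1$. Then $\E w_s\le2C_1$ and $\E[w_{s-1}w_s]\le4C_1^2$. Finally, $2^{s(\nu_s+\nu_{s+1})}\le w_sw_{s+1}$. So Markov's inequality gives~\eqref{eq:nu}.
\end{proof}

To apply these maps to cochains, we pass through the oriented chain complex $S_*$ of the full simplex with vertex set $G$. Its generators $[x_0,\dots,x_k]$ are alternating in their entries and vanish if two entries agree. The lexicographically increasing tuples form a basis, which $G$ permutes freely. Every map $G\to G$ induces a chain map on $S_*$.

\begin{lemma}\label{lem:simplicial}
There are equivariant chain maps $\alpha\colon C_*\to S_*$ and $\beta\colon S_*\to C_*$ with $\beta\alpha=1$ such that $\alpha(\sigma)$ involves only vertices of the cell $\sigma$, and $\norm{\beta\tau}_1\le(k+1)!\,(dR)^k$ for each $k$-simplex $\tau$ of diameter at most $R$.
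\end{lemma}

\begin{proof}
Let both maps be the identity on vertices. The full simplex on the vertices of a cell is acyclic. So we may define $\alpha(\sigma_I)$ by induction on $\abs I$ and extend equivariantly. For an increasing tuple $\tau=[x_0,\dots,x_k]$ with $k\ge1$, define recursively $\beta\tau=\kappa_{x_0}\beta\partial\tau$. By Lemma~\ref{lem:contraction} and induction, $\beta$ is an equivariant chain map, $\beta\tau$ is supported in the smallest box containing $\tau$, and the norm estimate holds. For a $k$-cell $\sigma$ with $k\ge1$, the chain $\beta\alpha\sigma$ is supported in $\sigma$, so it is a multiple of $\sigma$. Its boundary is $\partial\sigma$ by induction. Hence it is $\sigma$.
\end{proof}

\begin{theorem}\label{the:primitive}
Let $\Omega$ be stationary and $k\ge2$. Every $k$-cocycle $c$ with values in $L^0(\Omega,\Lambda)$ is a coboundary $\delta b$. If $\Lambda=\Z$ and $c$ is bounded, then we may arrange that
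\[
\Prob(\abs{b_J}>t)=O(t^{1/k-1})\qquad\text{as }t\to\infty,\text{ for all }J.
\]
\end{theorem}

\begin{proof}
We omit $\omega$ from the notation. On increasing tuples, define the prism operator
\[
P_s[x_0,\dots,x_j]=\sum_{i=0}^j(-1)^i[\pi_sx_0,\dots,\pi_sx_i,\pi_{s+1}x_i,\dots,\pi_{s+1}x_j].
\]
It is covariant and satisfies $\partial P_s+P_s\partial=\pi_{s+1}-\pi_s$. So $b^{(s)}=c\beta P_s\alpha$ is a $(k-1)$-cochain with values in $L^0(\Omega,\Lambda)$. Since $c\partial=0$ and $\beta\pi_0\alpha=1$,
\begin{equation}\label{eq:telescope}
c=c\beta\pi_u\alpha-\delta\sum_{s<u}b^{(s)}\qquad\text{for all }u\ge1.
\end{equation}
The $k$-simplices in $P_s\alpha\sigma_J$ have their vertices in $\pi_s(\{0,1\}^d)\cup\pi_{s+1}(\{0,1\}^d)$. This set has at most $\nu_s+\nu_{s+1}+2$ elements. Hence $b^{(s)}_J$ vanishes outside
\[
Y_s=\{\nu_s+\nu_{s+1}\ge k-1\}.
\]
Similarly, $\pi_u\alpha\sigma_I=0$ for $\abs I=k$ unless $\nu_u\ge k$, which implies $\omega\in Y_u$. By~\eqref{eq:nu}, $\Prob(Y_s)\le C2^{-s(k-1)}$. This is summable because $k\ge2$. So almost every $\omega$ lies in only finitely many $Y_s$. By covariance, the sum $b=-\sum_sb^{(s)}$ is almost surely finite on each cell, and the first term on the right of~\eqref{eq:telescope} is eventually zero on each cell. Thus $c=\delta b$.

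Let $c$ be integer-valued and bounded. The chain $P_s\alpha\sigma_J$ has bounded norm and consists of simplices of diameter $O(2^s)$. Lemma~\ref{lem:simplicial} gives $\abs{b^{(s)}_J}\le C'2^{sk}$ for a constant $C'$. Therefore,
\[
\Prob\bigl(\abs{b_J}>2C'2^{uk}\bigr)\le\sum_{s>u}\Prob(Y_s)\le C2^{-u(k-1)}
\]
for all $u\ge0$. This is the asserted estimate.
\end{proof}

The exponent is optimal for every non-zero constant cocycle:

\begin{proposition}\label{pro:lower}
Let $\Omega$ be stationary and $k\ge1$. Let $\xi\ne0$ be a constant integer $k$-cocycle, and let $\xi=\delta b$ for a cochain $b$ with values in $L^0(\Omega,\Z)$. Then $N=\max_J\abs{b_J}$ satisfies
\begin{equation}\label{eq:lower}
\E\min(N,t)\ge\frac{t^{1/k}}{4k}\qquad\text{for all real }t\ge1.
\end{equation}
\end{proposition}

\begin{proof}
Choose $I$ with $\xi_I\ne0$ and let $L=\lfloor t^{1/k}\rfloor$. Evaluating $\xi=\delta b_\omega$ on the cube $[0,L]^I$ gives $L^k\le\sum_\sigma\abs{b_\omega(\sigma)}$, where $\sigma$ runs through the $2kL^{k-1}$ boundary cells. This stays true if each term is truncated at $L^k$. Each term is dominated by a translate of $N$. Taking expectations gives $L^k\le2kL^{k-1}\,\E\min(N,L^k)$. Now use $L^k\le t$ and $L\ge t^{1/k}/2$.
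\end{proof}

\subsection{Change of coefficients}

\begin{corollary}\label{cor:cohomology}
Let $M$ be a band module and $j\in\Z$.
\begin{enumerate}
\item $H^0(G;M\otimes\K_j(\F))=\K_j(\F)$.
\item $H^k(G;M\otimes\Z/2)=0$ for $k\ge2$.
\item The map $\iota_k\colon H^k(G;M\otimes\K_j(\F))\to H^k(G;V\otimes\K_j(\F))$ is invertible for $k\ge3$.
\end{enumerate}
In the deterministic case, \textup{(2)} and \textup{(3)} hold for all $k\ge1$.
\end{corollary}

\begin{proof}
Invariant functions on $\Omega$ are constant. With~\eqref{eq:quotients}, this gives (1). Statement (2) follows from~\eqref{eq:quotients}, Proposition~\ref{pro:linear} and Theorem~\ref{the:primitive}. It implies (3) if $\K_j(\F)$ is finite, as $V\otimes\Z/2=0$. Otherwise, use the exact sequence
\[
H^{k-1}(G;V/M)\to H^k(G;M)\to H^k(G;V)\to H^k(G;V/M).
\]
By the same three results, $H^i(G;V/M)=0$ for $i\ge2$, and for $i\ge1$ in the deterministic case. For $k=1$, the first arrow is zero because $H^0(G;V)=\R$ maps onto $H^0(G;V/M)=\R/\Z$.
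\end{proof}

\section{Computation of the K-theory}\label{sec:K}

We replace the crossed product by a mapping torus and filter it by skeleta. Corollary~\ref{cor:cohomology} will allow us to remove all differentials and extension problems from the resulting spectral sequence.

For a $G$-$\Cst$-algebra $D$, let $T(D)$ be the algebra of continuous functions $f\colon\R^d\to D$ with $f(t+x)=x\cdot f(t)$ for $x\in G$. Green's imprimitivity theorem~\cite{Green} makes $T(D)\rtimes\R^d$ Morita equivalent to $D\rtimes G$. The Connes--Thom isomorphism~\cite{Connes}, which also holds over $\R$ \cite{Kasparov,Schroeder}, then gives
\begin{equation}\label{eq:Thom}
\K_n(D\rtimes G)\cong\K_m(T(D)),\qquad m=n-d.
\end{equation}
This is natural in $D$ and compatible with exterior products. Both sides commute with directed unions, so $D$ need not be separable. We use~\eqref{eq:Thom} as an identification and keep the notation $m=n-d$.

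For $D=\F$, we get $T(\F)=\Cont(\R^d/G,\F)$. A constant cocycle $\xi\in H^k(G;\K_{m+k}(\F))$ defines a class $[\xi]\in\K_n(\Cst(G))$, namely, the sum over $I$ of the images of $\xi_I$ under
\[
\K_{m+k}(\F)\cong\K_m\bigl(\Cont_0((0,1)^I,\F)\bigr)\to\K_m\bigl(\Cont(\R^I/\Z^I,\F)\bigr)\to\K_m(T(\F)).
\]
Splitting each circle into a point and an open interval shows that these maps give the decomposition~\eqref{eq:periodic}. For $d=1$, the unit generates $\K_0(\Cst(\Z))\cong\Z$, so it corresponds to a generator of the summand with $I=\{1\}$. By exterior products, the summands with $i\in I$ span the image of $\K_n(\Cst(\Z^{d-1}))$ under the coordinate embedding that omits the $i$th direction. So the classes $[\xi]$ of degree $k\ge1$ generate the group of weak phases of~\cite{EM}.

\begin{theorem}\label{the:main}
For every disorder space $\Omega$, band module $M$ and $n\in\Z$, there is an isomorphism
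\[
\Phi\colon\K_n(A_M)\xrightarrow{\ \cong\ }\bigoplus_{k=0}^dH^k\bigl(G;M\otimes\K_{n-d+k}(\F)\bigr),
\]
natural for inclusions of band modules. It maps $j_M[\xi]$ to the cohomology class of the constant cocycle $\xi$.
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item A periodic phase dies in $A_M$ if and only if each of its components in~\eqref{eq:periodic} is the coboundary of a cochain with values in $M\otimes\K_*(\F)$. A non-zero component of degree $0$ never dies.
\item In the deterministic case, $\K_n(A_M)\to\K_n(\Roe(\Z^d))\cong\K_{n-d}(\F)$ is split surjective, and its kernel is a real vector space.
\item In the stationary case,
\[
\K_n\bigl(L^\infty(\Omega,\Comp)\rtimes G\bigr)\cong\K_{n-d}(\F)\oplus H^1\bigl(G;L^0(\Omega,\K_{n-d+1}(\F))\bigr).
\]
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of the corollary]
Statement (1) is immediate. For the largest band module, the summands with $k\ge1$ vanish in the deterministic case by Proposition~\ref{pro:linear}. Those with $k\ge2$ vanish in the stationary case by Theorem~\ref{the:primitive}. Now use Corollary~\ref{cor:cohomology}.
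\end{proof}

We turn to the proof of the theorem. Let $T=T(B_M)$, and let $J^k\subseteq T$ be the ideal of functions that vanish on the $(k-1)$-skeleton of the cubical tiling. Thus $J^0=T$, $J^{d+1}=0$ and
\[
J^k/J^{k+1}\cong\bigoplus_{\abs I=k}\Cont_0((0,1)^I,B_M).
\]
By Lemma~\ref{lem:coefficients}, $\K_m(J^k/J^{k+1})=\Hom_G(C_k,M\otimes\K_{m+k}(\F))$. These groups form the first page of the spectral sequence of the filtration, and the first differential is the cellular coboundary. So the $k$th column of the second page consists of the groups
\[
E_2^k=H^k(G;M\otimes\K_{m+k}(\F)).
\]
The differential $d_r$ raises $k$ by $r$ and lowers $m$ by $1$. A class $\eta\in\K_m(J^k)$ has a \emph{leading cocycle} $\ell(\eta)\in\K_m(J^k/J^{k+1})$. The cocycles that are hit by differentials are those of the form $\ell(\eta)$ with $\eta$ in the kernel of $\K_m(J^k)\to\K_m(T)$. If $F^k$ is the image of this map, then $\ell$ induces $F^k/F^{k+1}\cong E_\infty^k$.

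\begin{lemma}\label{lem:Chern}
For $1\le k\le d$, there are homomorphisms
\[
\ch_k\colon\K_m(T)\to H^k(G;V\otimes\K_{m+k}(\F)),
\]
natural in $M$, with the following properties.
\begin{enumerate}
\item If $\zeta$ is the image of $\eta\in\K_m(J^k)$, then $\ch_i(\zeta)=0$ for $i<k$ and $\ch_k(\zeta)=\iota_k[\ell(\eta)]$.
\item If $\xi$ is a constant cocycle of degree $k\ge0$, then $\ch_i(j_M[\xi])=0$ for $i>k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\F=\C$ first. We may assume that $m\in\{0,1\}$, and we need only define $\ch_k$ for $k\equiv m\bmod2$. Let $T^\infty\subseteq T$ consist of the smooth functions that map each compact subset of $\R^d$ into some corner $q_hBq_h$ with $h\in M_+$. This subalgebra is dense. Indeed, choose a compactly supported smooth function $\rho$ whose $G$-translates sum to $1$. Any $f\in T$ satisfies $f(t)=\sum_xx\cdot(\rho f)(t-x)$, and $\rho f$ may be approximated by smooth functions with values in one corner and supports in a fixed compact set. Matrix algebras over the unitisation of $T^\infty$ are closed under holomorphic functional calculus. So classes in $\K_m(T)$ are represented by projections $p$ or unitaries $u$ in these algebras, and homotopies may be taken piecewise smooth in the same sense.

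The pointwise trace is a bounded tracial map from $q_hBq_h$ to the Banach space $h\cdot L^\infty(\Omega,\C)\subseteq V\otimes_\R\C$. The Chern--Weil forms
\[
\tr\bigl(p(\diff p)^k\bigr)\quad(k\text{ even}),\qquad\tr\bigl((u^{-1}\diff u)^k\bigr)\quad(k\text{ odd})
\]
are thus smooth $G$-equivariant forms on $\R^d$, locally with values in such a Banach space. The usual computations use only the trace property. They show that these forms are closed and additive under direct sums, and that a homotopy changes them by the differential of an equivariant form of the same kind. Normalise them so that the Bott generator of $\K_m(\Cont_0((0,1)^k))$ has integral $1$. Integrate them over the $k$-cells and take real parts. By Stokes' Theorem, this defines $\ch_k$.

The elements of $T^\infty$ that vanish near the $(k-1)$-skeleton form a dense, holomorphically closed subalgebra of $J^k$. So $\eta$ in (1) has a representative that is constant near this skeleton. Its forms have integral zero over cells of dimension less than $k$. Integration over $\sigma_I$ with $\abs I=k$ is a homomorphism
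\[
M=\K_m\bigl(\Cont_0((0,1)^I,B_M)\bigr)\to V.
\]
It sends the product of the Bott generator and $[q_h]$ to $\tr q_h=h$. So it is the inclusion. This proves (1). The class in (2) is a sum of classes whose representatives depend on only $k$ coordinates. Their forms of higher degree vanish.

Now let $\F=\R$. The target of $\ch_k$ is zero unless $\K_{m+k}(\R)\cong\Z$. In that case, complexification $\K_{m+k}(\R)\to\K_{m+k}(\C)$ is multiplication by a non-zero integer. Complexify, apply the complex $\ch_k$, and divide by this integer. Both properties follow from the complex case and Lemma~\ref{lem:coefficients}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
We first show that $E_2=E_\infty$. Let $k\ge3$ and let $\eta\in\K_m(J^k)$ have image $0$ in $\K_m(T)$. Lemma~\ref{lem:Chern} gives $\iota_k[\ell(\eta)]=0$. Hence $[\ell(\eta)]=0$ by Corollary~\ref{cor:cohomology}. So every differential $d_r$ with $r\ge2$ and target in a column $k\ge3$ vanishes. This leaves only $d_2$ from column $0$ to column $2$. But $E_2^0=\K_m(\F)$ lifts to $\K_m(T)$ through the map $e\colon\K_m(\F)\to\K_m(T)$ induced by the constant function $q_1$. So this differential vanishes as well. Thus $F^k/F^{k+1}=E_2^k$ for all $k$.

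Next we define the components $\Phi_k(\zeta)\in E_2^k$ for $\zeta\in\K_m(T)$. Let $\Phi_0(\zeta)$ be the class of $\zeta$ in $F^0/F^1$. Then $\zeta'=\zeta-e\Phi_0(\zeta)$ lies in $F^1$. There are two cases for the next two components.
\begin{itemize}
\item If $\K_{m+2}(\F)$ is finite, then $E_2^2=0$ by Corollary~\ref{cor:cohomology}. Let $\Phi_1(\zeta)$ be the class of $\zeta'$ in $F^1/F^2$, and put $\Phi_2=0$.
\item If $\K_{m+2}(\F)\cong\Z$, then $E_2^1=0$ by~\eqref{eq:gap}, so $F^1=F^2$. Put $\Phi_1=0$, and let $\Phi_2(\zeta)$ be the class of $\zeta'$ in $F^2/F^3$.
\end{itemize}
For $k\ge3$, put $\Phi_k=\iota_k^{-1}\circ\ch_k$. All these maps are additive and natural in $M$. By their definition and Lemma~\ref{lem:Chern}(1), $\Phi_i$ vanishes on $F^k$ for $i<k$, and $\Phi_k$ induces the identification $F^k/F^{k+1}=E_2^k$. Since the filtration is finite, $\Phi$ is an isomorphism.

Finally, let $\xi\ne0$ be a constant cocycle of degree $k$, and let $\zeta=j_M[\xi]$. By construction, $\zeta$ comes from $\K_m(J^k)$ with leading cocycle $\xi$. So $\Phi_k(\zeta)$ is the class of $\xi$, and $\Phi_i(\zeta)=0$ for $i<k$. Let $i>k$. If $i\ge3$, then $\Phi_i(\zeta)=0$ by Lemma~\ref{lem:Chern}(2). If $i\le2$ and $k=0$, then $\Phi_i(\zeta)=0$ because $\zeta'=0$. If $i=2$ and $k=1$, then $\K_{m+1}(\F)\ne0$. So we are in the first case above by~\eqref{eq:gap}, and $\Phi_2=0$.
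\end{proof}

\section{Which periodic phases survive}\label{sec:comparison}

By Corollary~\ref{cor:main}, the kernel of the comparison map is the direct sum of its intersections with the summands in~\eqref{eq:periodic}. So it suffices to study $[\xi]$ for a non-zero constant cocycle $\xi$ of one degree $k\ge1$. We call this an \emph{integer phase} or a \emph{$\Z/2$-phase} of degree $k$, according to the group $\K_{n-d+k}(\F)$.

\subsection{Deterministic disorder}

\begin{theorem}\label{the:deterministic}
Let $\Omega=G$ and let $M$ be any band module. Every $\Z/2$-phase of degree $k\ge1$ dies in $A_M$. An integer phase $[\xi]$ of degree $k\ge1$ dies in $A_M$ if and only if there is $h\in M_+$ such that
\begin{equation}\label{eq:isoperimetric}
\abs{\xi(z)}\le\sum_{x\in G}\ \sum_{\abs J=k-1}h(x)\,\abs{(\partial z)_{\sigma_J+x}}
\end{equation}
for all finite real $k$-chains $z$. Here $(\partial z)_\sigma$ is the coefficient of $\sigma$ in $\partial z$.
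\end{theorem}

\begin{proof}
The first claim follows from Corollaries \ref{cor:main} and~\ref{cor:cohomology}. If $\xi=\delta b$ with $b$ valued in $M$, then~\eqref{eq:isoperimetric} holds with $h=\max_J\abs{b_J}$. Conversely, assume~\eqref{eq:isoperimetric}. Then $\partial z\mapsto\xi(z)$ is a well-defined linear functional, dominated by the $\ell^1$-seminorm with weight $h$. The Hahn--Banach Theorem extends it to a real cochain $b$ with $\abs{b_J}\le h$ and $\delta b=\xi$. So $\xi$ vanishes in $H^k(G;V)$. This group is $H^k(G;M)$ by Corollary~\ref{cor:cohomology}.
\end{proof}

For a non-decreasing function $g\colon\N\to[1,\infty)$, let $M_g$ be the band module of all $f\colon G\to\Z$ for which there is $C\in\N$ with $\abs{f(x)}\le C\,g(\abs x+C)$ for all $x$.

\begin{theorem}\label{the:growth}
\begin{enumerate}
\item If $\liminf_{r\to\infty}g(r)/r>0$, then the kernel of $j_{M_g}$ is the group of all weak phases. Moreover, a class in $\K_*(\Cst_u(\Z^d))$ vanishes in $\K_*(A_{M_g})$ if and only if it vanishes in $\K_*(\Roe(\Z^d))$.
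\item If $\liminf_{r\to\infty}g(r)/r=0$, then the kernel of $j_{M_g}$ is the torsion subgroup of the group of weak phases. In particular, $j_{M_g}$ is injective for $\F=\C$.
\item If $M$ consists of all functions of polynomial growth, then the inclusion $A_M\subseteq\Roe(\Z^d)$ induces an isomorphism in K-theory.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{pro:linear}, a bounded cocycle of positive degree has a primitive of linear growth, and one of polynomial growth has a primitive of polynomial growth. The $\Z/2$-summands of positive degree vanish for all band modules. So (1) and (3) follow from the naturality of $\Phi$.

For (2), suppose that an integer phase $[\xi]$ of degree $k\ge1$ dies. Choose $I$ with $\xi_I\ne0$ and apply~\eqref{eq:isoperimetric} to the cube $[0,L]^I$. This gives
\[
L^k\le2kL^{k-1}C\,g(L+C)
\]
for a constant $C$ and all $L\ge1$. Hence $\liminf g(r)/r>0$, contrary to the assumption.
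\end{proof}

\begin{example}
Anisotropic bounds give intermediate kernels. Let $M$ consist of the functions that are $O(1+\abs{x_1})$. If $\xi_I\ne0$ for some $I$ with $1\notin I$, then large cubes $[0,L]^I$ violate~\eqref{eq:isoperimetric}. Otherwise, $\xi$ has the primitive with $b_J(x)=x_1\xi_{\{1\}\cup J}$ for $1\notin J$ and $b_J=0$ for $1\in J$. So an integer phase dies in $A_M$ exactly when it is stacked in the first direction.
\end{example}

\subsection{Stationary disorder}

For $k\ge2$, let $M^{(k)}$ be the band module of all $f\in L^0(\Omega,\Z)$ with $\Prob(\abs f>t)=O(t^{1/k-1})$ as $t\to\infty$.

\begin{theorem}\label{the:stationary}
Let $\Omega$ be stationary and let $M$ be any band module.
\begin{enumerate}
\item No integer phase of degree $1$ dies in $A_M$.
\item A $\Z/2$-phase of degree $1$, given by $\xi\in\Hom(G,\Z/2)$, dies in $A_M$ if and only if there is a measurable $\psi\colon\Omega\to\{\pm1\}$ with $x\cdot\psi=(-1)^{\xi(x)}\psi$ for all $x\in G$. This never happens if the action is weakly mixing.
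\item Every $\Z/2$-phase of degree $k\ge2$ dies in $A_M$.
\item Let $k\ge2$. If $M\supseteq M^{(k)}$, then every integer phase of degree $k$ dies in $A_M$. More strongly, the whole $k$th summand of $\K_*(A_{L^\infty(\Omega,\Z)})$ is mapped to zero.
\item Let $k\ge2$. If $\Prob(\abs f>t)=o(t^{1/k-1})$ for all $f\in M$, then no integer phase of degree $k$ dies in $A_M$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Theorem~\ref{the:main} throughout. By~\eqref{eq:quotients}, the phase in (2) dies if and only if $\xi=\delta b$ for some $b\in L^0(\Omega,\Z/2)$. This is the stated condition on $\psi=(-1)^b$. A weakly mixing action has no non-trivial eigenvalues. Statement (3) follows from Corollary~\ref{cor:cohomology}, and (4) from this corollary and Theorem~\ref{the:primitive}.

If an integer phase of degree $k\ge1$ dies, then Proposition~\ref{pro:lower} gives $N\in M_+$ with
\[
\int_0^t\Prob(N>s)\,\diff s=\E\min(N,t)\ge\frac{t^{1/k}}{4k}\qquad\text{for }t\ge1.
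\]
This excludes $\Prob(N>t)=o(t^{1/k-1})$ and proves (5). It also proves (1), because $\Prob(N>t)=o(1)$ for every finite random variable $N$.
\end{proof}

Let $\varphi\colon[0,\infty)\to[0,\infty)$ be continuous, concave and non-decreasing with $\varphi(0)=0$. It is subadditive. So the functions $f\in L^0(\Omega,\Z)$ with $\E\varphi(\abs f)<\infty$ form a band module $L^\varphi$.

\begin{corollary}\label{cor:moments}
An integer phase of degree $k\ge2$ dies in $A_{L^\varphi}$ if and only if
\[
\int_1^\infty\varphi(t)\,t^{1/k-2}\,\diff t<\infty.
\]
For $0<p\le\infty$ and $k\ge1$, an integer phase of degree $k$ dies in $A_{L^p(\Omega,\Z)}$ if and only if $p<1-1/k$.
\end{corollary}

\begin{proof}
Let $k\ge2$, and let $X\ge1$ be a random variable with $\Prob(X>t)=t^{1/k-1}$ for $t\ge1$. The integral is finite if and only if $\E\varphi(X)<\infty$. The tail of each $f\in M^{(k)}$ is bounded by a multiple of the tail of $X$. So $\E\varphi(X)<\infty$ implies $M^{(k)}\subseteq L^\varphi$, and then the phase dies.

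Conversely, if the phase dies, then some non-negative $N\in L^\varphi$ satisfies~\eqref{eq:lower}. For $t\ge1$, we have $\E\min(X,t)\le kt^{1/k}$. For $t\le1$, we have $\E\min(X,t)=t$ and $\E\min(N,t)=t\,\E\min(N,1)\ge t/(4k)$, since $N$ is integer-valued. Therefore,
\[
\E\min(X,t)\le4k^2\,\E\min(N,t)\qquad\text{for }0<t\le\infty.
\]
By concavity, $\varphi(s)=\int_{(0,\infty]}\min(s,t)\,\diff\lambda(t)$ for a positive measure $\lambda$. Hence $\E\varphi(X)\le4k^2\,\E\varphi(N)<\infty$.

For $p\le1$, take $\varphi(t)=t^p$. For $p>1$, use $L^p\subseteq L^1$. The case $k=1$ is Theorem~\ref{the:stationary}(1).
\end{proof}

\subsection{Materials in three dimensions}

Let $d=3$ and let $\Omega$ describe independent, identically distributed, non-constant noise. This action is free and weakly mixing. For time-reversal invariant insulators of class AII, we have $\F=\R$ and $n=4$. The summands in~\eqref{eq:periodic} are $\Z/2$, $(\Z/2)^3$, $0$ and $\Z$. The second one carries the weak indices of~\cite{FKM}. They survive in $L^\infty(\Omega,\Comp)\rtimes\Z^3$, with no restriction on the number of bands. In contrast, they all die in the deterministic uniform Roe algebra. This is a K-theoretic counterpart of the statistical robustness proposed in~\cite{RKS}.

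The last summand counts Kramers pairs per unit cell. It dies with a number of bands in $L^p$ exactly for $p<2/3$. In class AIII, stacks of one-dimensional chiral chains have degree $2$, and the threshold is $1/2$. In class D, stacks of Kitaev chains are $\Z/2$-phases of degree $2$, so they die with boundedly many bands.

The stationary results have two limitations. First, the algebras $A_M$ describe Hamiltonians with a uniform spectral gap that depend only measurably on $\omega$. We make no claim about mobility gaps, or about deformations that depend locally on the noise. Secondly, we do not treat non-free actions. Some assumption is needed, since nothing dies if $\Omega$ is a point. Any ergodic model becomes free and stays ergodic when independent noise is added at each site.

\end{document}
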